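\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Wb}{\overline{W}}

\begin{document}

\title{Inert top cell attachments at large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the top cell attachment of a simply connected $n$-dimensional Poincar\'e duality complex is inert at a prime $p\geq n-1$ if and only if its rational cohomology is not generated by one element. Torsion in homology is unrestricted. Outside one explicit family of rational homotopy types the bound improves to $2p\geq n-1$, which is optimal. This solves a problem of Huang. It also shows that, at these primes, inertness passes from the target to the source of every nonzero degree map. At smaller primes this fails even in degree one. Along the way we show that the reduced powers vanish on the mod~$p$ cohomology of the loop space of any simply connected finite complex of dimension less than $2p$.
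\end{abstract}

\maketitle

\section{Introduction}

Let $M=M_0\cup_{h_M}e^n$ be a simply connected Poincar\'e duality complex. Halperin and Lemaire \cite{HL87} proved that $M_0\to M$ is surjective on rational homotopy groups unless $H^*(M;\Q)$ is generated by one element. Theriault \cite{The24a} introduced the integral form of this property: $h_M$ is \emph{inert} if $\Omega M_0\to\Omega M$ has a right homotopy inverse. When it holds, $\Omega M_0$ decomposes in terms of $\Omega M$ \cite{BT22}.

Inertness is known for most highly connected complexes \cite{BT14}, and whenever a bottom sphere is a retract of $M$ \cite{The24b}. Huang \cite{Hua24} developed methods for transporting it from one complex to another, chiefly along maps of nonzero degree. In this paper we determine when $h_M$ is inert at large primes, and deduce a comparison theorem that needs no information on lower skeletons.

\medskip
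\noindent{\bf Conventions.}
\begin{itemize}
\item Poincar\'e duality complexes are simply connected and have one top cell. In dimension $n\geq4$, the lower skeleton $M_0$ then has the homotopy type of a complex of dimension at most $n-2$.
\item The map $h_M$ is \emph{inert at $p$} if $\Omega M_0\to\Omega M$ has a right homotopy inverse after localization at $p$.
\item $M$ is \emph{monogenic} if $H^*(M;\Q)$ is generated by one element. It is of \emph{middle type} if $4\mid n$ and $H^i(M;\Q)=0$ for $i\neq0,n/2,n$.
\item A prime $p$ is \emph{admissible for $M$} if $2p\geq n-1$ and, in case $M$ is of middle type, $p\geq n-1$.
\item We write $R=\Z_{(p)}$. The $t$-skeleton of $X$ is $X^{(t)}$, formed with local cells if $X$ is $p$-local, and the $g$-th Postnikov section is $X[g]$. A map is $k$-connected if its homotopy fibre is $(k-1)$-connected.
\end{itemize}

\medskip
\noindent{\bf Inertness via nonzero degree maps.}
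Let $f\colon M\to N$ have degree one, or degree prime to $p$ in the local case. The main theorem of \cite{Hua24}, Theorem~1.1 there, deduces the inertness of $h_M$ from that of $h_N$ when the restriction $f_0\colon M_0\to N_0$ is inert, or is the cofibre of an inert map. It deduces the converse when $f_0$ is inert or $\Omega f$ has a right homotopy inverse. At admissible primes the hypotheses on $f_0$ can be dropped, and $p$ may divide the degree.

\begin{theorem}\label{comparison}
Let $f\colon M\to N$ be a map of nonzero degree between $n$-dimensional Poincar\'e duality complexes, and let $p$ be admissible for $M$. Then the following hold:
\begin{itemize}
\item[(1).] if $h_N$ is inert at $p$, or only rationally, then $h_M$ is inert at $p$;
\item[(2).] if $p$ is also admissible for $N$ and $f$ is surjective on rational homotopy groups, then $h_M$ is inert at $p$ if and only if $h_N$ is.
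\end{itemize}
\end{theorem}

\noindent{\bf A local Halperin--Lemaire theorem.}
Huang asked in \cite[Problem 15.4]{Hua24} whether there is a linear function $\ell(n)$ such that every non-monogenic $M$ has $h_M$ inert at all primes $p>\ell(n)$, and suggested a value near $n/2+1$. Theorem~\ref{comparison} follows from the answer.

\begin{theorem}\label{main}
Let $M$ be a Poincar\'e duality complex and let $p$ be admissible for $M$. Then $h_M$ is inert at $p$ if and only if $M$ is not monogenic. In particular, one may take $\ell(n)=n-2$ for all $n\geq4$.
\end{theorem}

The closest earlier results concern an $(m-1)$-connected $M$ for which $H_m(M;\Z)$ has a $\Z$-summand. For $m$ odd, Theriault \cite{The24b} proved inertness at $p>(n-m+3)/2$. He also treated even $m$ when there is a generator of square zero. Basu, Chenery, Huang, Stanton and Theriault \cite{BCHST26} treated even $m$ under further conditions on the homology in low degrees, including the absence of torsion in certain groups. Their bound involves the Betti numbers. Earlier, F\'elix and Tanr\'e \cite{FT92} had proved the weaker property of surjectivity on mod~$p$ loop homology at large primes. Theorem~\ref{main} makes no assumption on homology. Its bound does not take connectivity into account, so the earlier bounds can be smaller where they apply.

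\medskip
\noindent{\bf Sharpness.}
Neither theorem extends to $2p=n-2$, and some hypothesis on $f$ is necessary in Huang's integral theorem.

\begin{theorem}\label{sharp}
The following hold:
\begin{itemize}
\item[(1).] for every odd prime $p$ there is a simply connected closed smooth manifold $M$ of dimension $2p+2$, neither monogenic nor of middle type, such that $h_M$ is not inert at $p$;
\item[(2).] there is a degree one map $M\to N$ from a simply connected closed smooth $8$-manifold to a Poincar\'e duality complex such that $h_N$ is inert, while $h_M$ is not inert at $3$.
\end{itemize}
\end{theorem}

For complexes of middle type we do not reach the bound $2p\geq n-1$, and we do not know whether $p\geq n-1$ is optimal.

\medskip
\noindent{\bf Loop spaces of finite complexes.}
One step of the proof has nothing to do with duality.

\begin{theorem}\label{loops}
Let $p$ be odd and let $Y$ be a simply connected finite complex of dimension at most $2p-1$. Then the following hold:
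\begin{itemize}
\item[(1).] the reduced powers $\cP^i$, $i>0$, vanish on $H^*(\Omega Y;\F_p)$;
\item[(2).] for $m\geq3$ odd, every class in $H^{m-1}(\Omega Y;R)$ is the pullback of the standard generator by a map $\Omega Y\to\Omega S^m_{(p)}$.
\end{itemize}
\end{theorem}

Part (1) answers a question of McGibbon and Wilkerson \cite[p.~699]{MW86}, recalled in \cite{Men01}. It was known for rationally elliptic complexes at almost all primes \cite{MW86} and for families of moment-angle complexes \cite{Sta24}. The vanishing of $p$-th powers in the range of mild complexes is due to Anick \cite{Ani89}.

\medskip
\noindent{\bf Organization of the paper.}
Put $G=\Omega M$. Section~\ref{sec:crit} reduces inertness to finding a left inverse of a map $G_+\wedge S^{n-1}\to D$. Section~\ref{sec:nil} sets up nilpotent models, a simplicial variant of the Lie models of Dwyer \cite{Dwy79} and Anick \cite{Ani89}. Section~\ref{sec:loops} proves Theorem~\ref{loops}.

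In Section~\ref{sec:sections} we dualize a class $b\in\pi_{m-1}(G)$ to a twisted cohomology class on $M_0$, in the spirit of Klein--Williams \cite{KW07}. We realize it by a map $D\to G_+\wedge S^{n-m}$ which restricts to multiplication by $b$. Theorem~\ref{loops} then allows us to divide by $b$. This works when $n-m\geq3$. The remaining complexes are those of middle type, which are treated in Section~\ref{sec:middle}. Section~\ref{sec:deg} proves Theorems~\ref{comparison} and~\ref{main}, Section~\ref{sec:ex} proves Theorem~\ref{sharp}, and Section~\ref{sec:prob} lists two problems. The prime $p$ is odd in Sections \ref{sec:crit} to \ref{sec:middle}.

\section{A splitting criterion}\label{sec:crit}

In this section we fix notation for local systems and state the criterion for inertness that is used throughout.

Let $Y$ be a simply connected finite complex and let $G\simeq\Omega Y$ be its Kan loop group, chosen with one vertex. Let $E\to Y$ be the contractible principal $G$-bundle and $E_*=G$ its fibre over the basepoint. Put $\overline E=E/E_*\simeq\Sigma G$. The projection $\overline E\to Y$ is the evaluation map.

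We identify $G$-spaces with local systems of spaces on $Y$, in the homotopy coherent sense. Likewise, modules over $U=C_*(G;R)$ are local systems of chain complexes. Homotopy functors, such as localization, are applied fibrewise, and the Dold--Kan correspondence is used without comment.

A section of a connected pointed $G$-space $X$ can be made trivial at the basepoint, and is then a pointed $G$-map $\overline E\to X$. Sections lift along fibrewise $k$-connected maps if $\dim Y\leq k$. For a local system $L$ of chain complexes, $H^i(Y;L)$ is the group of homotopy classes of sections of $\Sigma^iL$. A section of $X$ has a \emph{Hurewicz class} in $H^0(Y;\widetilde C_*(X;R))$.

Now let $Y=M$ be a Poincar\'e duality complex of dimension $n\geq4$. Put
\[
E_0=E|_{M_0},\qquad D=E_0/E_*,\qquad Z=(G_+\wedge S^{n-1})_{(p)}.
\]
Sections over $M_0$ give pointed $G$-maps out of $D$, and there is a homotopy cofibration of $G$-spaces
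\begin{equation}\label{cofib}
G_+\wedge S^{n-1}\stackrel{\beta}{\longrightarrow}D\longrightarrow\overline E\simeq\Sigma G.
\end{equation}

The next lemma uses a co-action to turn a left inverse into a wedge splitting. This device is taken from Theriault \cite[Section 4]{The24b}.

\begin{lemma}\label{criterion}
Let $2\leq t\leq\infty$. Suppose that $\rho\colon D^{(t)}\to Z$ is a map such that $\rho_*\beta_*$ is an isomorphism on mod~$p$ homology in degrees less than $t$. Then $G^{(t-2)}\to G_{(p)}$ lifts to $\Omega(M_0)_{(p)}$. In particular, if $t=\infty$ then $h_M$ is inert at $p$.
\end{lemma}

\begin{proof}
Since $D\simeq E_0\cup CG$, there is a co-action $D\to D\vee\Sigma G$ whose second component is the map in \eqref{cofib}. Restricting it and applying $\rho$ gives a map $D^{(t)}\to Z\vee\Sigma G_{(p)}$. By the long exact sequence of \eqref{cofib}, this is an isomorphism on mod~$p$ homology in degrees less than $t$. The spaces are simply connected and of finite type, so the map is $(t-1)$-connected after localization. Hence $\Sigma G^{(t-2)}\to\Sigma G_{(p)}$ lifts to $D_{(p)}$. Compose the lift with the projection $D\to M_0$, which covers the evaluation $\overline E\to M$, and take adjoints.
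\end{proof}

We identify $\widetilde H_*(G_+\wedge S^q)$ with a shift of $H_*(G)$. A local system $L$ on $M$ is trivialized over the top cell. Restriction along $h_M$ therefore assigns to each class in $H^0(M_0;L)$ a \emph{boundary value} in $H_{n-1}(L)$. Suppose that $\sigma\colon D\to(G_+\wedge S^q)_{(p)}$ is a $G$-map whose Hurewicz class has boundary value $b\in H_{n-1-q}(G;R)$. By equivariance, $\sigma\beta$ induces right multiplication by $b$ on $H_*(G;\F_p)$.

For $L$ bounded below, cap product with the fundamental class gives natural isomorphisms
\begin{equation}\label{duality}
H^i(M;L)\cong H_{n-i}(M;L),\qquad H^i(M_0;L)\cong H_{n-i}(M_0,S^{n-1};L).
\end{equation}
In the second, $L$ need only be defined on $M_0$. When $L$ has one homology group these are ordinary duality, as $M$ and $M_0$ are simply connected. The general case follows by induction on the Postnikov tower of $L$. Under \eqref{duality}, the map $H^i(M,M_0;L)\to H^i(M;L)$ becomes, up to sign, the map $H_{n-i}(L)\to H_{n-i}(M;L)$ induced by the inclusion of a fibre.

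\begin{lemma}\label{dual}
The following hold:
\begin{itemize}
\item[(1).] if $L$ is a retract of $U\otimes L'$ for a local system $L'$ that is bounded below, then $H^*(M;L)\to H^*(M_0;L)$ is zero;
\item[(2).] if $1\leq q\leq n-2$, every $b\in H_{n-1-q}(G;R)$ is the boundary value of a class in $H^0(M_0;\Sigma^qU)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $H_*(M;U\otimes L')\cong H_*(L')$, and the inclusion of a fibre induces the split surjection given by the augmentation of $U$. So $H^*(M,M_0;L)\to H^*(M;L)$ is onto, which proves (1). For (2), the boundary value is the coboundary into $H^1(M,M_0;\Sigma^qU)$. The class $b$ has positive degree, so it maps to zero in $H_*(M;U)=R$. It is therefore a coboundary.
\end{proof}

\section{Nilpotent models}\label{sec:nil}

In this section we attach to a chain complex a space that depends on it functorially and approximates a wedge of Moore spaces.

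For a free $R$-module $V$, let $\Lie_\ell(V)$ be the weight $\ell$ part of the free Lie algebra on $V$. Following Lazard \cite{Laz54}, the Baker--Campbell--Hausdorff formula makes
\[
\cN(V)=\bigoplus_{1\leq\ell<p}\Lie_\ell(V)
\]
a nilpotent group. The weight filtration is central, with quotients $\Lie_\ell(V)$. For a set $S$, the group $\cN(R[S])$ is the $p$-localization of the free nilpotent group of class $p-1$ on $S$. The inclusion of sets $\exp\colon V\to\cN(V)$ takes multiples to powers.

For a degreewise free simplicial module $V$ put $\cB(V)=\Wb\cN(V)$. This is a pointed homotopy functor, with a natural map $\cB(V)\to\Wb V$. A \emph{realization} of $V$ is a simply connected $p$-local space $P$ with a map $P\to\cB(V)$ such that the adjoint $\widetilde C_*(P;R)\to\Sigma V$ of $P\to\Wb V$ is an equivalence. For example, if $X$ is connected then $X\to\widetilde R[X]\to\cN(\widetilde R[X])$ makes $\Sigma X_{(p)}$ a realization of $\widetilde R[X]$, naturally in $X$.

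\begin{lemma}\label{tame}
Let $V$ be $(c-1)$-connected with $c\geq2$, and let $P\to\cB(V)$ be a realization. Its homotopy fibre is $(c+2p-3)$-connected, and the next homotopy group of the fibre is a quotient of $\pi_c(V)/p$.
\end{lemma}

\begin{proof}
Write $L_\ell=\Lie_\ell(V)$ and $t=c+2p-3$, and let $\nu(-)$ be the lowest degree of a nonzero homotopy group. We claim that $\nu(L_\ell)>t$ for $\ell>p$, that $\nu(L_p)\geq t$, and that $\pi_tL_p$ is a quotient of $\pi_c(V)/p$.

For $\ell<p$ the functors $\Lie_\ell$ and $\Lambda^\ell$ are retracts of the $\ell$-th tensor power. The d\'ecalage equivalence $\Lambda^i(\Sigma W)\simeq\Sigma^i\Gamma^i(W)$ \cite[I.4.3.2.1]{Ill71} gives $\nu(\Lambda^iW)\geq\nu(W)+i-1$ for connected $W$. It also gives $\pi_{c+p-1}\Lambda^pV\cong\pi_c(V)/p$, because the indecomposable quotient of $\Gamma^p$ is reduction mod~$p$.

A free Lie algebra has no homology above degree one. So for $\ell\geq2$ its Chevalley--Eilenberg complex gives a finite resolution of $L_\ell$, and $L_\ell$ is an iterated extension of the modules
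\[
\Sigma^{i-2}\bigotimes_j\Lambda^{i_j}(L_j),\qquad i=\sum_j i_j\geq2,\quad\sum_j j\,i_j=\ell .
\]
We argue by induction on $\ell\geq p$. There are three kinds of terms.
\begin{itemize}
\item If all the $j$ and $i_j$ that occur are less than $p$, then $\nu\geq pc>t$.
\item If some $j\geq p$ occurs, then $\nu(L_j)\geq t$ by induction, and $\nu>t$ since $i\geq2$.
\item If $i_j\geq p$ for some $j<p$, then $\nu\geq(i-2)+(jc+i_j-1)\geq t$. Equality is possible only for the term $\Sigma^{p-2}\Lambda^pV$ of $L_p$.
\end{itemize}
This proves the claim.

Let $\Phi$ be the Kan loop group of $P$, with lower central series $\gamma_\ell\Phi$. The realization is adjoint to a homomorphism $\Phi\to\cN(V)$. It induces $p$-local equivalences $\gamma_\ell\Phi/\gamma_{\ell+1}\Phi=\Lie_\ell(\Phi_{\rm ab})\to L_\ell$ for $\ell<p$. Hence the homotopy fibre is the localization of $\Wb\gamma_p\Phi$. By Curtis's theorem \cite{Cur65}, the connectivity of $\gamma_\ell\Phi$ tends to infinity with $\ell$. The lemma now follows from the claim.
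\end{proof}

\section{Maps out of a loop space}\label{sec:loops}

In this section $Y$ is a simply connected finite complex of dimension at most $2p-1$, and $G$ is its loop group. The idea is to let $G$ act on a finite complex whose chains are a truncation of the chains of $\Sigma G$. Spheres are included among the Moore spaces.

\begin{proposition}\label{realize}
Let $W$ be a local system on $Y$ whose homology is finitely generated and lies in degrees $c,\dots,j$, where $c\geq1$. Then $W$ has a fibrewise realization $P\to\cB(W)$ such that
\begin{itemize}
\item[(1).] the fibre $P$ is a wedge of $p$-local Moore spaces and has dimension at most $j+2$;
\item[(2).] there is a map of pointed local systems from $P$ to a constant Moore space which is an isomorphism on $H_{c+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use descending induction on $c$, starting from $W=0$. Let $H=H_c(W)$ and $H'=H_{c+1}(W)$, and let $W'$ be the $c$-connected cover of $W$. There is a cofibre sequence $\Sigma^{c-1}H\to W'\to W$. Its first term is constant because $Y$ is simply connected. Let $P'\to\cB(W')$ be given by induction.

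Let $A$ be a finite wedge of spaces $S^c$ and $S^c\cup_{p^r}e^{c+1}$ with $H_c(A;R)=H$. Since $\exp$ respects multiples, there is a map $A\to\cB(\Sigma^{c-1}H)$ inducing the identity of $H$. Regard $A$ as a constant system. We obtain a map of local systems $A\to\cB(W')$, together with a null homotopy of its composite to $\cB(W)$.

Suppose that $A\to\cB(W')$ lifts to $P'$, and let $P$ be the localized cofibre of the lift. The null homotopy gives a map $P\to\cB(W)$. Comparing cofibre sequences of chains shows that it is a realization. On a fibre, $A\to P'$ is null for dimensional reasons, which gives (1). The connecting map $P\to\Sigma A_{(p)}$ gives (2).

It remains to construct the lift. Let $P'_Y$ and $\cB_Y$ be the total spaces of $P'$ and $\cB(W')$, and put $t=c+2p-1$. By Lemma~\ref{tame}, the fibre of $P'_Y\to\cB_Y$ is $(t-1)$-connected, and its $t$-th homotopy group $\pi$ is a quotient of $H'/p$. Thus $H^{t+1}(\cB_Y,P'_Y;\Lambda)=\mathrm{Hom}(\pi,\Lambda)$ for any coefficient group $\Lambda$. As $\dim(Y\times A)\leq t+1$, the only obstruction is the pullback
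\[
o\in H^{t+1}(Y\times A,Y;\pi)
\]
of the identity of $\pi$.

Let $\iota\in H^{c+2}(\cB_Y,Y;H'/p)$ be the fundamental class. By (2) for $P'$, its restriction to $P'_Y$ is pulled back from a Moore space. So $\cP^1\iota$, which has degree $t+1$, vanishes on $P'_Y$. It is therefore the image of some $\lambda\in\mathrm{Hom}(\pi,H'/p)$.

We check that $\lambda$ is onto. As a space, $\Omega\cB(W')\simeq\cN(W')$ has $K(H',c+1)$ as a retract. Since $c+1\geq2$, the operation $\cP^1$ is injective on $H^{c+1}(K(H',c+1);\F_p)$. Hence $\cP^1(\xi_*\iota)\neq0$ for every nonzero $\xi\colon H'/p\to\F_p$, and so $\xi\lambda\neq0$. Thus $\lambda$ is onto, and it is bijective by counting.

Finally, $\lambda_*o$ is $\cP^1$ of the pullback of $\iota$. As $H^1(Y)=0$, that pullback lies in $H^2(Y;\F_p)\otimes H^c(A;H'/p)$. Therefore $\lambda_*o$ lies in $H^{2p}(Y;\F_p)\otimes H^c(A;H'/p)=0$, and $o=0$.
\end{proof}

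\begin{proposition}\label{maps}
Let $j\geq1$ and $\phi\in H^j(G;R)$. If $j$ is even, $\phi$ is represented by a map $G\to\Omega S^{j+1}_{(p)}$. If $j\geq3$ is odd and $4\leq\dim Y\leq2p-3$, it is represented by a map $G\to S^j_{(p)}$.
\end{proposition}

\begin{proof}
Let $\Sigma W$ be the Postnikov truncation of the local system $\widetilde C_*(\overline E;R)$ in degrees at most $j+1$. Let $P$ realize $W$. By the Dold--Thom theorem, the truncation map defines a section of the infinite symmetric product $SP^\infty P$.

Since $P$ is simply connected, $SP^iP/SP^{i-1}P$ is $(2i-1)$-connected, by d\'ecalage (see also \cite[Satz 12.1]{DP61}). So $SP^rP\to SP^\infty P$ is $(2r+1)$-connected. If $\dim Y\leq2r+1$ the section lifts, and we get a map
\begin{equation}\label{multi}
\Sigma G\simeq\overline E\longrightarrow SP^rP .
\end{equation}
The suspension of $\phi$ factors through $\Sigma W$ and gives a class in $H^{j+1}(P;R)$. As $\dim P\leq j+2$, Hopf's theorem represents that class by a map $P\to S^{j+1}_{(p)}$. Thus the suspension of $\phi$ is represented by a map from $\Sigma G$ to $Q_r=SP^r(S^{j+1}_{(p)})$.

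For $r<p$, the cohomology of $Q_r$ consists of the symmetric invariants in that of $(S^{j+1})^r$. If $j$ is even, take $r=p-1$. Then $Q_r\simeq S^{j+1}_{(p)}$, and we are done.

If $j$ is odd, take $r=p-2\geq2$. Then $H^*(Q_r;R)=R[x]/(x^{r+1})$, and similarly for $Q_{r+1}\simeq Q_r\cup_we^{s+1}$, where $s=(r+1)(j+1)-1$. The Eilenberg--Moore spectral sequence of $\Omega Q_r$ collapses for degree reasons. It shows that $H_*(\Omega Q_r;\F_p)$ has a basis $u^\epsilon v^i$, with $\epsilon\in\{0,1\}$, $|u|=j$ and $|v|=s-1$. The class $v$ dies in $\Omega Q_{r+1}$, so up to a unit it is the Hurewicz image of the adjoint of $w$. Hence $\Omega Q_r\simeq S^j_{(p)}\times\Omega S^s_{(p)}$. Project to the first factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
Part (2) is in Proposition~\ref{maps}. For (1), use \eqref{multi} with $r=p-1$. A class $x\in\widetilde H^*(P;\F_p)$ extends linearly to $SP^\infty P$, and the extension pulls back to $\sum_i\mathrm{pr}_i^*x$ on $P^r$. The reduced powers vanish on this sum because $P$ is a wedge of Moore spaces. They therefore vanish on the class in $SP^rP$, whose cohomology injects into that of $P^r$. Every class of $\Sigma G$ of positive degree at most $j+1$ is the pullback of such a class, and $j$ is arbitrary.
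\end{proof}

We also need cohomology classes dual to homotopy classes.

\begin{lemma}\label{hurewicz}
For a connected loop space $G$ of finite type and $j\leq2p-3$, the Hurewicz map $\pi_j(G)\otimes R\to H_j(G;R)$ is split injective.
\end{lemma}

\begin{proof}
Decompose each $\pi_i(G)\otimes R$, $i\leq2p-3$, into cyclic summands. For one summand let $C$ be $\Z$ or $\Z/p^r$ accordingly. Represent the summand by a map $A\to G_{(p)}$ from a Moore space $A\subset L=K(C,i)$.

By Cartan's computation \cite{Car55}, in degrees at most $2p-2$ the module $\widetilde H_*(L;\F_p)$ has a basis of monomials of lengths $w<p$ in the classes coming from $A$. For $C=\Z$ this holds with coefficients in $R$. Let $l$ be a primitive root mod~$p$. Multiplication by $l$ on $C$ induces a self-map $\mu$ of $L$, which acts by $l^w$ on monomials of length $w$.

Let $Q$ be the telescope of the self-map $\prod_{w=2}^{p-1}(\Sigma\mu-l^w)$ of $\Sigma L_{(p)}$. Then $\Sigma A_{(p)}\to Q$ is $(2p-1)$-connected. So $\Sigma L^{(2p-2)}\to Q$ lifts to $\Sigma A_{(p)}$. The resulting map $L^{(2p-2)}\to\Omega\Sigma A_{(p)}\to G_{(p)}$ takes $C\otimes R$ isomorphically onto the given summand. Multiplying these maps shows that $G_{(p)}[2p-3]$ is a product of Eilenberg--Mac\,Lane spaces, and the lemma follows.
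\end{proof}

\section{Sections over the lower skeleton}\label{sec:sections}

In this section we return to a Poincar\'e duality complex $M$ of dimension $n\geq6$, with $G$, $D$ and $Z$ as in Section~\ref{sec:crit}. We first show that duality removes all the nonlinear obstructions to realizing a twisted cohomology class on $M_0$. The argument is a homotopical analogue of the Norman trick, in that the obstructions are pushed into the top cell.

\begin{proposition}\label{norman}
Let $q\geq1$ and $V=\widetilde R[G_+\wedge S^{q-1}]$. Every section of $\Wb V$ over $M_0$ lifts to $\cB(V)$.
\end{proposition}

\begin{proof}
Let $\cN_\ell$ be the quotient of $\cN(V)$ by the weights above $\ell$, so that $\cN_1=V$ and $\cN_{p-1}=\cN(V)$. For $2\leq\ell<p$, the group $\cN_\ell$ is a $G$-equivariant central extension of $\cN_{\ell-1}$ by $L_\ell=\Lie_\ell(V)$. So a section $\sigma$ of $\Wb\cN_{\ell-1}$ lifts to $\Wb\cN_\ell$ if and only if a class $o\in H^2(M_0;L_\ell)$ vanishes.

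The map $\cN_\ell\to\cN_{\ell-1}$ has a section as a map of pointed simplicial sets, so it is onto on homotopy groups. Hence the restriction of $\sigma$ along $h_M$, which is a map $S^{n-1}\to\Wb\cN_{\ell-1}$, lifts. Thus $h_M^*o=0$, and $o$ extends to $M$. But $L_\ell$ is a retract of $V^{\otimes\ell}$, which has the form $U\otimes L'$. By Lemma~\ref{dual}(1), $o=0$.
\end{proof}

Next we divide by a homology class. Let $m\geq3$ be odd and put $K=\Omega S^m_{(p)}$. Suppose given $b\in\pi_{m-1}(G)$ and $\phi\in H^{m-1}(G;R)$ with $\phi(b)=1$. We write $b$ also for its Hurewicz image.

\begin{lemma}\label{divide}
Let $m-1\leq g\leq\infty$ and suppose that $\phi$ is represented by a map $G\to K[g]$. For each $j\geq2$ there is a map
\[
\bigl((G_+\wedge S^j)_{(p)}\bigr)^{(g+j+1)}\longrightarrow(G_+\wedge S^{j+m-1})_{(p)}
\]
inducing an operator $\delta$ on $H_{\leq g}(G;\F_p)$ with $\delta(yb)=y$ whenever $|yb|\leq g$.
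\end{lemma}

\begin{proof}
Let $T$ be the homotopy fibre of the adjoint $S^m\to M$ of $b$. There is a principal fibration $K\to G_{(p)}\to T_{(p)}$, where $K$ acts by right multiplication.

The composite $K\to G_{(p)}\to K[g]$ has degree one on the bottom cell. Since $H^*(K;R)$ is a divided power algebra, the composite is a homology isomorphism in degrees at most $g$. It is then surjective on $\pi_i$ for $i\leq g$, hence bijective, as source and target are isomorphic finitely generated $R$-modules. It follows that $G_{(p)}\to T_{(p)}\times K[g]$ is $(g+1)$-connected, and so $T^{(g+1)}$ lifts to $G_{(p)}$.

Multiplication now gives a $K$-map $\mu\colon T^{(g+1)}\times K\to G_{(p)}$. On mod~$p$ homology it is bijective in degrees at most $g$ and onto in degree $g+1$. The skeleton in the statement therefore lifts to the localization of $T^{(g+1)}_+\wedge K_+\wedge S^j$.

By the James splitting, $K_+\wedge S^j$ is a wedge of local spheres, one for each power of $b$. So there is a map $K_+\wedge S^j\to K_+\wedge S^{j+m-1}$ sending $b^{i+1}$ to $b^i$ and $1$ to $0$. Compose the lift with this map and then with $\mu$.
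\end{proof}

\begin{theorem}\label{generic}
Suppose that $n\leq2p+1$ and that $\pi_m(M)\otimes\Q\neq0$ for some odd $m\leq n-3$. Then $h_M$ is inert at $p$.
\end{theorem}

\begin{proof}
As $m-1\leq2p-3$, Lemma~\ref{hurewicz} provides $b$ and $\phi$ with $\phi(b)=1$. Put $q=n-m\geq3$, $X=(G_+\wedge S^q)_{(p)}$ and $V=\widetilde R[G_+\wedge S^{q-1}]$.

By Lemma~\ref{dual}(2) there is a section of $\Wb V$ over $M_0$ with boundary value $b$. By Proposition~\ref{norman} it lifts to $\cB(V)$. The natural realization $X\to\cB(V)$ is $2p$-connected by Lemma~\ref{tame}, so the section lifts to $X$. We obtain a map $\sigma\colon D\to X$ such that $\sigma\beta$ induces right multiplication by $b$.

Suppose that $\phi$ is represented by a map $G\to K[g]$. Composing $\sigma$ with the map of Lemma~\ref{divide} gives a map $D^{(g+q+1)}\to Z$ which satisfies the hypothesis of Lemma~\ref{criterion}. Hence
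\begin{equation}\label{partial}
G^{(g+q-1)}\to G_{(p)}\quad\text{lifts to}\quad\Omega(M_0)_{(p)}.
\end{equation}
Since $\dim M_0\leq2p-1$, Proposition~\ref{maps} represents the pullback of $\phi$ by a map $\Omega(M_0)_{(p)}\to K$. Composing with \eqref{partial} gives a map $G^{(g+q-1)}\to K$. This extends to a map $G\to K[g+q-2]$ representing $\phi$.

We can start at $g=m-1$, and $q-2\geq1$. So $\phi$ is represented by a map $G\to K[g]$ for every finite $g$. For each $g$ there are only finitely many homotopy classes of such maps, since $\pi_i(K)$ is finite for $i\geq m$. There is therefore a compatible sequence of them, and $\phi$ is represented by a map $G\to K$. Now \eqref{partial} with $g=\infty$ proves the theorem.
\end{proof}

\section{Complexes of middle type}\label{sec:middle}

In this section $M$ is of middle type and not monogenic, $n=2k\geq8$, and $p\geq n-1$. Thus $k$ is even and $H^k(M;\Q)$ has dimension at least $2$. The first odd rational homotopy group is in degree $m=n-1$.

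Here $q=n-m=1$, and $G_+\wedge S^1$ is not close to its nilpotent model. We overcome this by using two odd classes of $G$ as well as the even class $b$.

\subsection{A co-action}
The first lemma allows us to add certain maps out of $D$.

\begin{lemma}\label{coaction}
Let $a_1,a_2\in H_{k-1}(G;R)$ and $X_1=X_2=(G_+\wedge S^k)_{(p)}$. There is a $G$-map $D\to D_{(p)}\vee X_1\vee X_2$ whose first component is the localization and whose component in $X_i$ has boundary value $a_i$.
\end{lemma}

\begin{proof}
Put $X=X_1\vee X_2$. By Lemma~\ref{dual}(2), choose $s\in H^0(M_0;\widetilde C_*(X;R))$ with boundary value $(a_1,a_2)$.

The homotopy fibre of $D_{(p)}\vee X\to D_{(p)}$ over a point $y$ is $X\wedge(\Pi_y)_+$, where $\Pi_y$ is the space of paths from $y$ to the basepoint. Along the tautological section of $D_{(p)}$ these spaces form a local system $X\wedge\Pi_+$ on $M_0$. We need a section of it whose projection to $X$ has Hurewicz class $s$.

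The fibres are $(k-1)$-connected, and $k+2p-3\geq2k-1$. By Freudenthal's theorem and the vanishing of the $p$-local stable stems in degrees between $0$ and $2p-3$, their Hurewicz maps are $(2k-1)$-connected. So it is enough to show that
\[
H^k(M_0;U\otimes C_*(\Pi;R))\longrightarrow H^k(M_0;U)
\]
is onto. By \eqref{duality}, this is the map $H_k(E',\partial E')\to H_k(E_0,G\times S^{n-1})$, where $E'\to E_0$ is the fibration with fibres $\Pi$, and $\partial E'$ is its restriction to $G\times S^{n-1}$.

The space $E_0$ is $(n-2)$-connected. So $G^{(k-1)}\to E_0$ extends over the cone on $G^{(k-1)}$, and every class in $H_k(E_0,G\times S^{n-1})\cong H_{k-1}(G)$ is carried by this cone. The fibration has a section over the cone, so the class lifts.
\end{proof}

\subsection{Cohen groups}
Let $d=n-2$ and let $A$ be a pointed Kan complex modelling $S^d_{(p)}$. For a finite set $S$, let $\Phi(S)\simeq\Omega\Sigma(S_+\wedge A)$ be Milnor's free simplicial group on $S_+\wedge A$. For $T\subseteq S$, write $e_T$ for the idempotents of $A^S$ and of $\Phi(S)$ that kill the coordinates, respectively the generators, outside $T$.

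Let $\cC(S)$ be the simplicial group of maps $A^S\to\Phi(S)$ that commute with every $e_T$, and put $\cK(S)=\pi_0\cC(S)$. A map $u\colon S\to S'$ acts by $f\mapsto\Phi(u)fu^*$. For $s\in S$ there is a natural element $t_s\in\cC(S)$, given by $t_s(a)=s\wedge a_s$. The group $\cK(S)$ is a local version of the groups studied by F.~Cohen \cite{Coh95}.

We extend these functors to infinite sets by filtered colimits. We extend them to simplicial sets degreewise, taking the diagonal in the case of $\cC$.

\begin{lemma}\label{cohen}
The following hold:
\begin{itemize}
\item[(1).] $\pi_i\cC(S)=0$ for $0<i<d$;
\item[(2).] $\cK(S)$ has a natural central filtration $\cK=\cK_1\supseteq\cK_2\supseteq\cdots$ whose quotients are $R$-modules, and $\cK_1/\cK_2=R[S]$ with basis the $t_s$;
\item[(3).] if $Q$ is a simplicial set with one vertex, then $\cK_p(Q)$ is $(p-2)$-connected.
\end{itemize}
\end{lemma}

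\begin{proof}
We may take $S$ finite. For $\emptyset\neq T\subseteq S$, let $B(T)\subseteq\Phi(T)$ be the intersection of the kernels of the $e_{T-s}$, $s\in T$. Put $\mathcal M(T)=\Map_*(A^{\wedge T},B(T))$, a subgroup of $\cC(S)$. If $f\in\cC(S)$ is trivial on all $A^{T'}$ with $|T'|<\ell$, then its restriction to $A^T$ lies in $\mathcal M(T)$ whenever $|T|=\ell$. Dividing by these restrictions for $\ell=1,2,\dots$ shows that ordered multiplication
\[
\prod_T\mathcal M(T)\longrightarrow\cC(S)
\]
is an isomorphism of simplicial sets.

(1). By the Hilton--Milnor theorem, $B(T)$ is a product of spaces $\Omega S^{wd+1}_{(p)}$ with $w\geq|T|$. Since $d\leq2p-3$, its homotopy groups vanish in degrees strictly between $d|T|$ and $d|T|+d$. This proves (1).

(2). Put $\Lambda(T)=\pi_0\mathcal M(T)$, an $R$-module. Let $\cK_\ell(S)$ be generated by the $\Lambda(T)$ with $|T|\geq\ell$. Then
\[
\cK_\ell(S)/\cK_{\ell+1}(S)=\bigoplus_{|T|=\ell}\Lambda(T),\qquad\Lambda(\{s\})=R\,t_s .
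\]
Let $f\in\cC(S)$ and $f'\in\mathcal M(T)$. The commutator $[f,f']$ is trivial on $A^{T'}$ unless $T'\supseteq T$. Its restriction to $A^T$ factors through the diagonal $A^{\wedge T}\to A^T\wedge A^{\wedge T}$, which is null by connectivity. So the filtration is central.

If $u\colon S\to S'$ is injective on $T$, it carries $\Lambda(T)$ isomorphically to $\Lambda(uT)$. Otherwise it kills $\Lambda(T)$, because the diagonal $A^{\wedge uT}\to A^{\wedge T}$ is null. So the filtration is natural.

(3). We may take $Q$ finite. The filtration is then finite in each simplicial degree. By the previous paragraph,
\[
\cK_\ell(Q)/\cK_{\ell+1}(Q)=\widetilde R[Q^\ell/\Delta]\otimes_{R[\Sigma_\ell]}\Lambda(\{1,\dots,\ell\}),
\]
where $\Delta$ is the fat diagonal, off which $\Sigma_\ell$ acts freely. It suffices to show that $Q^\ell/\Delta$ has no reduced homology below degree $\ell-1$.

This homology is the Borel--Moore homology of the configuration space of $\ell$ points in $|Q|$. Stratify that space by the open cells containing the points. The configuration space of $j$ points in $\mathbb R^c$, $c\geq1$, has homological dimension $(c-1)(j-1)$. So its Borel--Moore homology lies in degrees at least $c+j-1\geq j$. At most one point lies at the vertex, and the claim follows.
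\end{proof}

For a map $\psi\colon G\to S^j_{(p)}$, let $\partial_\psi=(1\otimes\psi_*)\Delta_*$ be the operator on $H_*(G;\F_p)$ induced by $g\mapsto g\wedge\psi(g)$. It lowers degrees by $j$.

\begin{proposition}\label{circle}
For $\psi\colon G\to A$ and $b\in H_{n-2}(G;R)$, there is a map $\tau\colon D\to Z$ such that $\tau\beta$ induces $y\mapsto\partial_\psi(yb)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{dual}(2) and Proposition~\ref{norman} with $q=1$, there is a section of $\cB(R[G])$ over $M_0$ with boundary value $b$. By Lemma~\ref{cohen}(2), $\cK(S)/\cK_p(S)$ is $p$-local and nilpotent of class less than $p$. So $s\mapsto t_s$ defines a natural homomorphism $\cN(R[S])\to\cK(S)/\cK_p(S)$. We obtain a section of $\Wb(\cK(G)/\cK_p(G))$.

By Lemma~\ref{cohen}(1) and (3), the $G$-map $\Wb\cC(G)\to\Wb(\cK(G)/\cK_p(G))$ is $(n-1)$-connected. This is where $p\geq n-1$ is used. The section therefore lifts to a $G$-map $D\to\Wb\cC(G)$, whose image in $\Wb R[G]$ has boundary value $b$.

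We now give up equivariance. In simplicial degree $i$, the map $\psi$ is an $i$-simplex $\psi_i$ of $A^{G_i}$. An $i$-simplex of $\cC(G_i)$ can be evaluated on $\psi_i$, giving an $i$-simplex of $\Phi(G_i)$. These evaluations commute with the simplicial operators. They define a homomorphism from $\cC(G)$ to Milnor's free group on $G_+\wedge A$, and hence a map $\Wb\cC(G)\to\Sigma(G_+\wedge A)\simeq Z$. Let $\tau$ be its composite with $D\to\Wb\cC(G)$.

To compute $\tau$ in homology, abelianize $\Phi(S)$. For $f\in\cC(S)$, the $s$-component of the abelianization of $f$ depends only on $a_s$. So there is a natural homomorphism
\[
\cC(S)\longrightarrow R[S]\otimes\Map_*(A,\widetilde R[A]),
\]
compatible with evaluation. The right hand side is equivalent to $R[S]$, and the induced map on $\pi_0$ is the projection to $\cK_1/\cK_2$. On $R[G]$, evaluation is the map induced by $g\mapsto g\wedge\psi(g)$. Thus $\tau\beta$ induces right multiplication by $b$ followed by $\partial_\psi$.
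\end{proof}

\subsection{The splitting}

\begin{theorem}\label{middle}
Under the assumptions of this section, $h_M$ is inert at $p$.
\end{theorem}

\begin{proof}
The group $\pi_{k-1}(G)$ has rank at least $2$, and $\pi_{n-2}(G)$ has positive rank. Also $n\leq2p-3$. By Lemma~\ref{hurewicz} and Proposition~\ref{maps} applied to $M$, there are
\begin{itemize}
\item classes $a_1,a_2\in\pi_{k-1}(G)$ and maps $\phi_1,\phi_2\colon G\to S^{k-1}_{(p)}$ such that $\phi_ia_j$ has degree $1$ if $i=j$ and degree $0$ otherwise;
\item a class $b\in\pi_{n-2}(G)$ and a map $G\to\Omega S^{n-1}_{(p)}$ of degree one on $b$.
\end{itemize}

On $H_*(G;\F_p)$, let $r_i$ and $r_b$ be right multiplication by $a_i$ and $b$, and let $\partial_i=\partial_{\phi_i}$. Let $\delta$ be the operator of Lemma~\ref{divide} with $g=\infty$. The classes $a_i$ are primitive of odd degree, and $b$ is primitive of even degree greater than $k-1$. Expanding the coproduct gives
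\[
\partial_ir_i+r_i\partial_i=1,\qquad\partial_1r_2+r_2\partial_1=0,\qquad\partial_ir_b=r_b\partial_i,\qquad\delta r_b=1 .
\]
It follows that
\begin{equation}\label{identity}
\begin{split}
1&=\partial_1r_1+r_1(\partial_2r_2+r_2\partial_2)\partial_1\\
&=\partial_1\circ r_1-(r_1\partial_2\partial_1)\circ r_2+(r_1r_2\delta)\circ(\partial_2\partial_1r_b).
\end{split}
\end{equation}

Each of $r_i$, $\partial_i$, $\delta$ and $-1$ is induced by maps between the spaces $(G_+\wedge S^j)_{(p)}$, $j\geq2$, of the appropriate dimensions. So there are maps $X_1\to Z$, $X_2\to Z$ and $Z\to Z$ inducing $\partial_1$, $-r_1\partial_2\partial_1$ and $r_1r_2\delta$, respectively. Apply Proposition~\ref{circle} with $\psi=\pm(\phi_2\wedge\phi_1)\Delta$, the sign being chosen so that $\partial_\psi=\partial_2\partial_1$. Then $\tau\beta$ induces $\partial_2\partial_1r_b$.

Let $\rho$ be the composite
\[
D\longrightarrow D_{(p)}\vee X_1\vee X_2\longrightarrow Z
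\]
of the co-action of Lemma~\ref{coaction} with the map given by $D_{(p)}\stackrel{\tau}{\to}Z\to Z$ and the two maps $X_i\to Z$. By \eqref{identity}, $\rho\beta$ induces the identity on mod~$p$ homology. Lemma~\ref{criterion} completes the proof.
\end{proof}

\section{Nonzero degree maps}\label{sec:deg}

In this section we show that Theorems~\ref{generic} and~\ref{middle} cover all cases, and deduce the comparison theorem.

\begin{lemma}\label{rational}
Let $M$ be non-monogenic of dimension $n\geq6$. If $\pi_m(M)\otimes\Q=0$ for every odd $m\leq n-3$, then $M$ is of middle type.
\end{lemma}

\begin{proof}
The minimal model shows that $H=H^*(M;\Q)$ agrees with a polynomial algebra on even generators in degrees at most $n-3$. If $n$ is even this holds in degrees at most $n-2$. Let $x$ be a nonzero class of least positive degree $k$. Then $k\leq n/2\leq n-3$, so $k$ is even.

If $n$ is odd, then $H^{n-k}\neq0$ forces $k=2$. But then $x^2\neq0$, so $H^{n-4}\neq0$, which is impossible. Hence $n$ is even.

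Suppose that $k<n/2$. As $M$ is not monogenic, $H/xH$ is nonzero in some even degree $l$ with $k\leq l<n$. By duality, $x$ annihilates a nonzero class of degree $n-l$. This forces $n-l+k>n-2$, so $l=k$ and the Betti number $b_k$ is at least $2$. Then
\[
b_{n-2k}=b_{2k}\geq\binom{b_k+1}{2}>b_k=b_{n-k}.
\]
This contradicts the injectivity of $x\colon H^{n-2k}\to H^{n-k}$. So $k=n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H^*(M;\Q)=\Q[x]/(x^{j+1})$ with $|x|=k$. If $j=1$, then $M_0$ is rationally contractible. If $j>1$, then the rational homotopy group in degree $(j+1)k-1$ is nonzero for $M$ and zero for $M_0$. So $h_M$ is not rationally inert, and hence is inert at no prime.

Conversely, let $M$ be non-monogenic, so that $n\geq4$. For $n=4$ and $n=5$, the map $h_M$ is inert integrally by the work of Beben--Theriault; see \cite[Example 1.8(2),(3)]{Hua24}. For $n\geq6$ an admissible prime is odd. By Lemma~\ref{rational}, either Theorem~\ref{generic} or Theorem~\ref{middle} applies.
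\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
(1). Since $h_N$ is rationally inert, $N$ is not monogenic. By Theorem~\ref{main} it is enough to show that $M$ is not monogenic.

Suppose that $H^*(M;\Q)=\Q[x]/(x^{j+1})$. The map $f^*$ is injective, and its image is spanned by the $x^i$ for $i$ in some set $I\subseteq\{0,\dots,j\}$. By duality $I$ is stable under $i\mapsto j-i$, and it is closed under sums that do not exceed $j$. If $a\leq a'$ lie in $I$, then $j-a'+a\in I$, and so $a'-a\in I$. Thus $I$ consists of the multiples of its least positive element. Then $N$ is monogenic, a contradiction.

(2). If $h_M$ is inert at $p$, then $M_0\to M\to N$ is surjective on rational homotopy groups. This map factors through $N_0$. So $N$ is not monogenic, and Theorem~\ref{main} applies to $N$. The converse is (1).
\end{proof}

\section{Non-inert examples}\label{sec:ex}

In this section we prove Theorem~\ref{sharp}. The obstruction is a Steenrod operation, as in the example of $SU(3)$ at the prime $2$ in \cite{BCHST26}.

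\begin{lemma}\label{bundle}
Let $p$ be odd and let $B$ be an $S^3$-bundle over $S^{2p+1}$ with $\cP^1\neq0$ on $H^3(B;\F_p)$. If $B\to M$ is a principal torus bundle over a closed manifold, then $h_M$ is not inert at $p$.
\end{lemma}

\begin{proof}
Suppose that $h_M$ is inert at $p$. Then $B|_{M_0}\to B$, being a pullback of $M_0\to M$, has a local right homotopy inverse after looping. It factors through $B_0$ for dimensional reasons. So $h_B$ is inert at $p$; compare \cite[Theorem 1.4]{Hua24}.

We have $B_0=S^3\cup e^{2p+1}$. Hence $H_*(\Omega B_0;\F_p)$ is the tensor algebra $T(u,v)$ with $|u|=2$ and $|v|=2p$. The dual operation $\cP^1_*$ is a derivation. After rescaling, $\cP^1_*v=u$ and $\cP^1_*u=0$.

The Serre spectral sequence of $\Omega S^3\to\Omega B\to\Omega S^{2p+1}$ shows that $H_*(\Omega B;R)$ is free on the monomials $u^iv^j$. This algebra is commutative, since $B$ is rationally a product of odd spheres. So $\Omega B_0\to\Omega B$ induces the abelianization $T(u,v)\to\F_p[u,v]$.

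In $\F_p[u,v]$ we have $\cP^1_*(v^p)=0$. A right homotopy inverse would give a preimage $w\in T(u,v)$ of $v^p$ with $\cP^1_*w=0$. The word $v^p$ has coefficient $1$ in $w$, and $\cP^1_*$ lowers the number of letters $v$ by exactly one. So the part of $\cP^1_*w$ with $p-1$ letters $v$ is $\sum_iv^iuv^{p-1-i}\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1). We first construct an $SU(2)$-bundle $\xi$ over $\mathbb CP^p$ with $c_2(\xi)=-\epsilon x^2$, where $x$ generates $H^2$ and $\epsilon$ is a quadratic non-residue mod~$p$. Such a bundle exists over $\mathbb CP^2$. For $3\leq i\leq p$, the obstruction to extending from $\mathbb CP^{i-1}$ to $\mathbb CP^i$ lies in $\pi_{2i-2}(S^3)$, a finite group of order prime to $p$. It is killed by pulling back along a self-map with $x\mapsto lx$, for a suitable $l$ prime to $p$. This replaces $\epsilon$ by the non-residue $l^2\epsilon$.

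Let $M=P(\xi)$. It is a simply connected $(2p+2)$-manifold with $b_2=2$. Let $B$ be the pullback to $S^{2p+1}$ of the principal bundle of $\xi$. Then $B\to M$ is a principal $T^2$-bundle.

Suppose that the characteristic element of $B$ vanishes in $\pi_{2p}(S^3)_{(p)}=\Z/p$. Then the classifying map of $\xi$ extends to a map $\mathbb CP^{p+1}\to BS^3_{(p)}$. For $y=-c_2$ the relation $\cP^1y=2y^{(p+1)/2}$ then gives $\epsilon\equiv\epsilon^{(p+1)/2}$ mod~$p$, which is false. So the characteristic element is nonzero at $p$, and it is detected by $\cP^1$. Lemma~\ref{bundle} applies.

(2). The group $Sp(2)$ is an $S^3$-bundle over $S^7$ on which $\cP^1$ is nonzero mod~$3$ \cite{BS53}. By Lemma~\ref{bundle}, the top cell attachment of $Sp(2)/T^2$ is not inert at $3$.

This flag manifold is the fibre product over $S^4=\mathbb HP^1$ of the complex projectivizations of the tautological bundle and of its complement. Let $M$ be its pullback along a smooth map $S^4\to S^4$ of degree $2$. Then $M\to Sp(2)/T^2$ is a $3$-local equivalence, so $h_M$ is not inert at $3$. We have
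\[
H^*(M;\Z)=\Z[x,z,y]/(x^2+2y,\ z^2-2y,\ y^2),\qquad|x|=|z|=2,\quad|y|=4 .
\]
The group $H^4$ has basis $y$, $xz$. Both classes have square zero, and their product generates $H^8$. Moreover $Sq^2y=0$ and $Sq^2(xz)=x^2z+xz^2=0$ mod~$2$.

Since $M_0$ is $6$-dimensional, there is therefore a map $f_0\colon M_0\to S^4\vee S^4$ which is an isomorphism on $H^4$. Let $N=(S^4\vee S^4)\cup_{f_0h_M}e^8$. Then $f_0$ extends to a degree one map $M\to N$, and $N$ has the cohomology ring of $S^4\times S^4$. So $N$ is a Poincar\'e duality complex, and $h_N$ is inert by \cite[Lemma 2.3]{BT14}.
\end{proof}

The lower skeleton of the manifold in (1) also shows that Theorem~\ref{loops} fails in dimension $2p$. Indeed, $\Omega M\simeq T^2\times\Omega B$, so $\cP^1$ is nonzero on $H^2(\Omega M;\F_p)$. The map $\Omega M_0\to\Omega M$ is $2p$-connected, so $\cP^1$ is also nonzero on $H^2(\Omega M_0;\F_p)$.

\section{Open problems}\label{sec:prob}

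In this section we record two questions that our methods leave open. In Section~\ref{sec:middle} the bound $p\geq n-1$ comes from the connectivity estimate of Lemma~\ref{cohen}(3), and no example is known to us that requires it.

\begin{problem}
Let $M$ be a non-monogenic complex of middle type. Is $h_M$ inert at the primes with $(n-1)/2\leq p<n-1$?
\end{problem}

Theorem~\ref{sharp}(2) shows that at small primes a degree one map is not enough to transport inertness. A condition on $\Omega f$ alone might be.

\begin{problem}
Let $f\colon M\to N$ have degree one, and suppose that $\Omega f$ has a right homotopy inverse. If $h_N$ is inert, must $h_M$ be inert?
\end{problem}

\end{document}
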